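\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title[The least stirring that suppresses phase separation]{The least stirring that suppresses phase separation in the advective Cahn--Hilliard equation}
\author{Claude}
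\date{Autonomous unpublished manuscript}

\begin{abstract}
Strong, uninterrupted stirring is known to prevent phase separation in the advective Cahn--Hilliard equation. We determine how little stirring is enough. For a spinodal mixture with interface width $\sqrt\gamma$, we construct a single smooth incompressible flow under which every solution converges exponentially to the mixed state. After an initial burst the shear rate of this flow is bounded independently of $\gamma$, although the instability it overcomes has a growth rate of order $1/\gamma$. Its speed is $O(\gamma^{1/2})$ in three dimensions and $O(\gamma^{1/4})$ in two, and up to time $t$ it is switched on for a total time $O(\ln t)$. Conversely, any flow with the same effect must keep reaching speeds of order $\gamma^{1/2}$, and must do work of order at least $\ln t$. The logarithmic law is therefore sharp in both dimensions, and the speed is sharp in three.
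\end{abstract}
\maketitle

\section{Introduction}

When a binary mixture is quenched, small fluctuations in its composition grow until the two components occupy separate domains. If the mixture is also stirred by an incompressible velocity field $u$, the process is modelled by the advective Cahn--Hilliard equation \cite{CH58,ONT07}
\begin{equation}\label{e:ach}
\partial_t c+u\cdot\nabla c+\gamma\Delta^2c=\Delta(c^3-c)\,.
\end{equation}
The pure phases are $c=\pm1$, and $\sqrt\gamma$ is the width of the layers between them. We work on $\T^d=(\R/2\pi\Z)^d$, $d\in\{2,3\}$, with normalized Lebesgue measure, and write $\norm\cdot$ for the $L^2$ norm. A \emph{flow} is a divergence-free field $u\in L^\infty_{\rm loc}([0,\infty);W^{1,\infty}(\T^d))$.

The mean $\bar c$ is conserved, and we fix it in the spinodal range
\[
\sigma:=1-3\bar c^2>0\,.
\]
Linearizing \eqref{e:ach} about the mixed state $c\equiv\bar c$ gives
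\begin{equation}\label{e:lin}
\partial_t\theta+u\cdot\nabla\theta+L\theta=0\,,\qquad L=\gamma\Delta^2+\sigma\Delta\,,
\end{equation}
on the space $H$ of real, mean-zero $L^2$ functions. The eigenvalue of $L$ on $e_\xi=e^{i\xi\cdot x}$ is
\begin{equation}\label{e:m}
m(\xi)=\gamma(|\xi|^2-R)^2-\lambda\,,\qquad\text{where}\quad R=\frac\sigma{2\gamma}\,,\quad \lambda=\gamma R^2=\frac{\sigma^2}{4\gamma}\,.
\end{equation}
Without stirring, the number of unstable modes is of order $\gamma^{-d/2}$, and the fastest of them grows at a rate close to $\lambda$.

Feng, Feng, Iyer and Thiffeault \cite{FFIT20} proved that stirring can remove this instability. If the dissipation time of $u$ lies below a threshold of order $\gamma^2$ or smaller (with an extra condition when $d=3$), then $c$ converges to $\bar c$ exponentially. Such a flow is very strong, and it can never pause. Both features look unavoidable, since one expects the shear rate to have to compete with $\lambda$ at all times. Simulations with random shear flows also homogenize only when the stirring is vigorous \cite{ONT07,FFIT20}. In this paper we show that neither feature is needed, and we identify what is.

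\subsection{The cost of suppressing phase separation}

We use the decay estimate of \cite{FFIT20}, required now for all initial data at once.

\begin{definition}\label{d:suppress}
A flow $u$ \emph{suppresses phase separation} with rate $\mu>0$ if there is a constant $\beta$ such that every solution of \eqref{e:ach} whose initial data $c_0\in H^2(\T^d)$ has mean $\bar c$ satisfies
\begin{equation}\label{e:decay}
\norm{c(t)-\bar c}\le\beta e^{-\mu t}\norm{c_0-\bar c}\qquad\text{for all }t\ge0\,.
\end{equation}
The \emph{work} done by the flow up to time $t$ is $W(t)=\int_0^t\norm{\nabla u(s)}^2\,ds$.
\end{definition}

Up to a factor of viscosity, $W(t)$ is the energy that the stirred fluid dissipates. Our main result is the following.

\begin{theorem}\label{t:main}
Let $d\in\{2,3\}$ and $3\bar c^2<1$. There are constants $C_0,\gamma_0>0$, depending only on $\bar c$, such that the following hold for every $\gamma\in(0,\gamma_0]$.
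\begin{enumerate}
\item There is a smooth flow $u$, with all derivatives bounded, that suppresses phase separation with rate $\mu=\lambda/12$. For all $t\ge1$ it satisfies
\begin{equation}\label{e:weak}
\norm{u(t)}_{L^\infty}\le C_0\,\gamma^{(d-1)/4}\,,\qquad \norm{\nabla u(t)}_{L^\infty}\le C_0\,.
\end{equation}
The set of times in $[0,t]$ at which $u$ is not identically zero has measure $O(\ln t)$ as $t\to\infty$. In particular $W(t)=O(\ln t)$.
\item Every flow that suppresses phase separation satisfies
\begin{equation}\label{e:lower}
\limsup_{t\to\infty}\,\norm{u(t)}_{L^\infty}\ge\frac{\sqrt{\sigma\gamma}}{12}\,,\qquad\liminf_{t\to\infty}\frac{W(t)}{\ln t}>0\,.
\end{equation}
\end{enumerate}
\end{theorem}

Thus the least work grows like $\ln t$, and in three dimensions the least sustained speed is of order $\sqrt\gamma$. Thinner interfaces make the instability faster, yet they lower the speed needed to overcome it. The flow is fixed in advance and uses no information about the solution. It can also be replaced by a time-periodic one.

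\begin{corollary}\label{c:periodic}
Under the assumptions of Theorem~\ref{t:main}, the following hold.
\begin{enumerate}
\item There is a smooth time-periodic flow satisfying \eqref{e:weak} at all times, for which \eqref{e:decay} holds whenever $\norm{c_0-\bar c}$ is small enough.
\item For every $\eps>0$ there is a smooth time-periodic flow that suppresses phase separation and has mean power $\lim_{t\to\infty}W(t)/t\le\eps$.
\end{enumerate}
\end{corollary}

\begin{remark}
The flow in Theorem~\ref{t:main} is strong on the interval $[0,1]$, where it brings every solution close to $\bar c$. We do not know whether this burst can be avoided for large data. The constant $\beta$ and the constants in the logarithmic bounds depend on $\gamma$, and we have no explicit values for $\beta$ or for the upper bound. The flow is finely tuned, so the theorem says nothing about randomly chosen stirring. When $d=2$ the two bounds on the speed do not match. If the gaps between sums of two squares below $r$ are $O(r^\eps)$, as is conjectured, then our proof gives speed $O(\gamma^{1/2-\eps})$ and shear rate $O(\gamma^{-\eps})$.
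\end{remark}

Work on \eqref{e:ach} since \cite{FFIT20} has used flows of large amplitude. See \cite{MFN25} for a survey, and \cite{FFMX25,FFH26} for shear and helical flows, under which the dynamics becomes one-dimensional. The Cahn--Hilliard equation has also been stabilized by feedback, using distributed or boundary actuators \cite{EFKR25,CGM18}. As far as we are aware, no earlier result suppresses phase separation with a shear rate below the growth rate $\lambda$, or with work that grows sublinearly.

\subsection{Stabilization by a bounded number of pulses}

The core of Theorem~\ref{t:main} is a statement about \eqref{e:lin}. Let $\cA$ be the convex set of smooth divergence-free vector fields that obey the two bounds in \eqref{e:weak}. A \emph{pulse} is a smooth flow on a bounded time interval that takes values in $\cA$ and vanishes near both endpoints. Given a set $\cF$ of pulses, an \emph{$\cF$-schedule} is a finite concatenation of intervals of rest and of pulses $su$, with $u\in\cF$ and $s\in[0,1]$. The \emph{propagator} of a flow on $[0,T]$ is the solution operator $U\colon\theta(0)\mapsto\theta(T)$ of \eqref{e:lin}.

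\begin{theorem}\label{t:linear}
Under the assumptions of Theorem~\ref{t:main}, there are a finite set $\cF$ of pulses and a constant $B$ with the following property. For every $T>0$ there is an $\cF$-schedule with at most $B$ pulses, and with duration in $[T,T+B]$, whose propagator satisfies
\[
\norm U_{H\to H}\le Be^{-\lambda T}\,.
\]
\end{theorem}

The number of pulses does not grow with $T$. The mechanism is as follows. Although $L$ has many negative eigenvalues, the average of its eigenvalues over $|\xi|^2\le4R$ is larger than $\lambda$. A well-placed pulse sends a direction that has been growing to one that is about to decay, and so averages two consecutive growth rates. Finitely many such steps bring the top rate close to the mean of them all. Each step has to overcome only one gap between neighboring eigenvalues. For $d=3$ these gaps are $O(1)$, while a flow of speed $a$ couples the relevant modes with strength $a\gamma^{-1/2}$. This is the origin of the threshold $\sqrt\gamma$.

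Several of these ideas have precedents. In finite dimensions, strong skew-symmetric noise stabilizes any linear system with negative trace \cite{ACW83}. Averaging consecutive exponents by small rotations is the method of Millionshchikov \cite{Mil69} and Ma\~n\'e, and we use it in the form developed in \cite{BV05,BB12,BM15}. In those papers every small perturbation of the matrices is allowed. Here only transport operators are available, and the main task is to show that they suffice (Proposition~\ref{p:sign}). The exchange of two Fourier modes in Lemma~\ref{l:exchange} is modelled on Rowan's construction \cite{Row25} of individual rapidly decaying solutions of the advection-diffusion equation. The relation between speed and spectral gaps, and the use of the three-square theorem, already appear there.

\subsection{Obstructions to weaker stirring}

The two bounds in \eqref{e:lower} have different causes. A slow flow cannot close the gaps in the spectrum of $L$, and so it leaves invariant a cone of growing solutions. This is the cone condition from the theory of inertial manifolds (see for instance \cite{MS88}). The bound on the work comes from the Dirichlet quotient, which was used by Poon \cite{Poo96} and by Miles and Doering \cite{MD18} to limit the decay of passive scalars. We apply it backwards in time, starting from the most unstable mode.

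\subsection{Plan of the paper}

Section~\ref{s:nonlinear} deduces the first part of Theorem~\ref{t:main}, and Corollary~\ref{c:periodic}, from Theorem~\ref{t:linear}. Section~\ref{s:lower} contains the lower bounds. Theorem~\ref{t:linear} is proved in Section~\ref{s:linear}, apart from a perturbation calculation that is left to Appendix~\ref{s:shear}.

\section{Suppression for the nonlinear equation}\label{s:nonlinear}

In this section $\theta=c-\bar c$, and constants may depend on $\gamma$ and $\bar c$. For $c_0\in H^2$, equation \eqref{e:ach} has a unique global strong solution in $L^\infty_{\rm loc}H^2\cap L^2_{\rm loc}H^4$; see \cite{ES86} and \cite[Proposition~2.1]{FFIT20}. It satisfies
\begin{equation}\label{e:theta}
\partial_t\theta+u\cdot\nabla\theta+L\theta=\Delta(3\bar c\,\theta^2+\theta^3)\,.
\end{equation}
Testing \eqref{e:ach} with $\theta$ and discarding the term $\norm{c\nabla c}^2$ gives, for every flow,
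\begin{equation}\label{e:L2}
\partial_t\norm\theta^2+\gamma\norm{\Delta\theta}^2\le\gamma^{-1}\norm\theta^2\,.
\end{equation}

We need two lemmas. The first makes all solutions small, and the second compares small solutions with those of \eqref{e:lin}.

\begin{lemma}\label{l:burst}
For every $\eps>0$ there is a smooth flow on $[0,1]$, vanishing near the endpoints, such that $\norm{\theta(1)}\le\eps$ for all initial data.
\end{lemma}

\begin{lemma}\label{l:compare}
For every $M$ there is a constant $K$ with the following property. Suppose $\norm{u(t)}_{L^\infty}\le M$ on $[0,T]$, and let $U$ be the propagator of $u$. If $\norm{\Delta\theta(0)}\le e^{-KT}$, then
\[
\norm{\Delta\theta(T)}\le e^{KT}\norm{\Delta\theta(0)}\,,\qquad \norm{\theta(T)-U\theta(0)}\le e^{KT}\norm{\Delta\theta(0)}^2\,.
\]
\end{lemma}

We first build the flow from these lemmas and Theorem~\ref{t:linear}.

\begin{proof}[Proof of Theorem~\ref{t:main}, part (1)]
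Let $K$ be the constant of Lemma~\ref{l:compare} for flows with values in $\cA$, and set $K'=2K+\lambda+2/\gamma$. For $T\ge B+1$, let the \emph{$T$-block} be one unit of rest followed by the schedule of Theorem~\ref{t:linear}. It lasts at most $2T$. We claim that there is $T_0$ such that, for $T\ge T_0$,
\begin{equation}\label{e:block}
\norm{\theta}=\eps\le e^{-K'T}\text{ at the start of the block}\ \Longrightarrow\ \norm\theta\le e^{-\lambda T/2}\eps\text{ at its end.}
\end{equation}
Say the block starts at time $0$. By \eqref{e:L2} there is $s\in[0,1]$ with $\norm{\Delta\theta(s)}\le C\eps$, and Lemma~\ref{l:compare} then gives $\norm{\Delta\theta(1)}\le C\eps$. Applying the lemma again on the schedule bounds the final norm by
\[
CBe^{-\lambda T}\eps+Ce^{2KT}\eps^2\le Ce^{-\lambda T}\eps\,.
\]
This proves \eqref{e:block} when $T_0$ is large.

On $[0,1]$ use the flow of Lemma~\ref{l:burst} with $\eps=e^{-K'T_0}$. After that, run the $T_j$-blocks for $j=0,1,2,\dots$, where
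\[
T_{j+1}=\Bigl(1+\frac\lambda{2K'}\Bigr)T_j\,.
\]
Let $t_j$ be the starting time of the $j$th block. Since $\lambda T_j/2=K'(T_{j+1}-T_j)$, induction and \eqref{e:block} show that
\[
\norm{\theta(t_j)}\le e^{-K'(T_j-T_0)}\norm{\theta(1)}\le e^{-K'T_j}\,.
\]
For $t\in[t_j,t_{j+1}]$, inequality \eqref{e:L2} gives $\norm{\theta(t)}\le e^{T_j/\gamma}\norm{\theta(t_j)}$. Moreover
\[
t-1\le2\sum_{i\le j}T_i\le2\Bigl(1+\frac{2K'}\lambda\Bigr)T_j\le\frac{6K'T_j}\lambda\,.
\]
As $K'\ge2/\gamma$, it follows that
\[
\norm{\theta(t)}\le Ce^{-K'T_j/2}\norm{\theta(1)}\le Ce^{-\lambda t/12}\norm{\theta(0)}\,.
\]
For $t\le1$ the same bound follows from \eqref{e:L2}, so \eqref{e:decay} holds.

The $T_j$ grow geometrically, so $O(\ln t)$ blocks start before time $t$. Each contains at most $B$ pulses, and each pulse is a multiple, by a factor in $[0,1]$, of a member of the finite set $\cF$. The remaining assertions follow.
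\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:periodic}]
For (1), repeat the $T_0$-block and use \eqref{e:block} and \eqref{e:L2}. For (2), choose $j$ so large that $\beta e^{-\mu t_j}\le1/2$ and $W(t_j)\le\eps t_j$, and repeat the restriction of the above flow to $[0,t_j]$.
\end{proof}

\subsection{The initial burst and the linearization (Lemmas~\ref{l:burst} and~\ref{l:compare})}

\begin{proof}[Proof of Lemma~\ref{l:burst}]
While $u=0$, testing \eqref{e:ach} with $(-\Delta)^{-1}\theta$ and using $(c^3-\bar c^3)\theta\ge\theta^4/4$ gives
\begin{equation}\label{e:H-1}
\tfrac12\partial_t\norm\theta_{H^{-1}}^2+\gamma\norm{\nabla\theta}^2+\tfrac14\norm\theta_{L^4}^4\le\norm\theta^2\,.
\end{equation}
Take $u=0$ on $[0,1/3]$. Since $\norm\theta_{H^{-1}}\le\norm\theta\le\norm\theta_{L^4}$, the function $y=\norm\theta_{H^{-1}}^2$ satisfies $y'\le4-y^2/4$. Hence $y(1/6)\le C$, whatever the initial data. Integrating \eqref{e:H-1} over $[1/6,1/3]$ shows that the free energy $\int\frac14(c^2-1)^2+\frac\gamma2|\nabla c|^2$ is at most $C$ at some time in this interval. The free energy decreases while $u=0$, so $\norm{\theta(1/3)}_{H^1}\le C$.

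Next consider composition with the shear $x_i\mapsto x_i-A\sin x_{i+1}$, where indices are taken modulo $d$. As $A\to\infty$, this operator converges weakly to averaging in $x_i$, because $\int e^{iA\sin y+ijy}\,dy\to0$ for every $j$. The product of the $d$ averaging operators vanishes on $H$, and products are separately continuous in the weak operator topology. By Rellich's theorem, for any $\delta>0$ some product $\mathcal T$ of $d$ shears therefore has $\norm{\mathcal T}_{H^1\to H^{-1}}\le\delta$. Fix a smooth flow on $[0,1]$, vanishing near the endpoints, whose transport operator is $\mathcal T$. Run it, sped up by a factor $1/\tau$, on $I=[1/3,1/3+\tau]$, where $\tau\le1/3$.

Let $\phi$ solve $\partial_t\phi+u\cdot\nabla\phi=0$ on $I$, with final value $e_\xi$. Its $C^4$ norm is bounded independently of $\tau$, and
\[
\Bigl|\partial_t\int\theta\phi\Bigr|=\Bigl|\int(c^3-c)\Delta\phi-\gamma\theta\Delta^2\phi\Bigr|\le C\bigl(1+\norm\theta_{L^\infty}\norm\theta^2\bigr)\le C(1+\norm{\Delta\theta})\,.
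\]
By \eqref{e:L2}, the integral of the right side over $I$ is $O(\sqrt\tau)$. So every Fourier coefficient of $\theta(1/3+\tau)-\mathcal T\theta(1/3)$ tends to zero with $\tau$, uniformly in the data. This difference is bounded in $L^2$, and hence $\norm{\theta(1/3+\tau)}_{H^{-1}}\le C\delta$ for small $\tau$, with $C$ independent of $\delta$.

Finally, take $u=0$ until time $1$. Inserting $\norm\theta^2\le\norm\theta_{H^{-1}}\norm{\nabla\theta}$ in \eqref{e:H-1} gives $\int_{2/3}^1\norm{\nabla\theta}^2\le C\delta^2$. Thus $\norm{\theta(s)}\le C\delta$ for some $s\in[2/3,1]$, and \eqref{e:L2} gives $\norm{\theta(1)}\le C\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:compare}]
As $H^2$ is an algebra, $\norm{3\bar c\,\theta^2+\theta^3}_{H^2}\le C\norm{\Delta\theta}^2$ whenever $\norm{\Delta\theta}\le1$. Test \eqref{e:theta} with $\Delta^2\theta$ and use Young's inequality. This gives $\partial_t\norm{\Delta\theta}^2\le C\norm{\Delta\theta}^2$ for as long as $\norm{\Delta\theta}\le1$, and the first bound follows. The difference $w$ between $\theta$ and the solution of \eqref{e:lin} with the same data satisfies
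\[
\partial_t\norm w^2\le C\norm w^2+C\norm{3\bar c\,\theta^2+\theta^3}^2\le C\norm w^2+Ce^{Ct}\norm{\Delta\theta(0)}^4\,.
\]
Gronwall's lemma gives the second bound, after increasing $K$.
\end{proof}

\section{Lower bounds on the speed and the work}\label{s:lower}

We begin with the Dirichlet quotient estimate. It will be needed again in Section~\ref{s:linear}, so we state it on the exterior power $\Lambda^nH\subset H^{\otimes n}$. Let $m_*=\min_{\xi\ne0}m(\xi)$, which is negative for small $\gamma$. Define
\[
\cL=1+\sum_{i=1}^n(L_i-m_*)\ge1\,,
\]
where $L_i$ is $L$ acting on the $i$th factor. Note also that the adjoint of the propagator of $u$ on $[0,T]$ is the propagator of $-u(T-t)$. Every statement about propagators thus applies to their adjoints.

\begin{lemma}\label{l:quotient}
Let $\theta_1,\dots,\theta_n$ solve \eqref{e:lin}, with linearly independent initial data. Then $\Theta=\theta_1\wedge\dots\wedge\theta_n$ never vanishes. The quotient $q=\ip{\cL\Theta,\Theta}/\norm\Theta^2$ satisfies
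\[
\partial_t\ln\norm\Theta=1-nm_*-q\,,\qquad q(t)\le q(s)\,e^{C(W(t)-W(s))}\quad\text{for }0\le s\le t\,,
\]
where $C$ depends only on $n$, $\gamma$ and $\bar c$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}, part (2)]
Let $U(t)$ be the propagator of $u$ on $[0,t]$. Apply \eqref{e:decay} to the data $\bar c+\eps\theta_0$, with $\theta_0\in H\cap H^2$, and let $\eps\to0$. By Lemma~\ref{l:compare}, $\norm{U(t)}\le\beta$ for all $t$.

\emph{The work.} Fix $t$, and solve the adjoint equation backwards from time $t$, starting with a unit eigenfunction of $L$ with eigenvalue $m_*$. Its quotient starts at $1$, and its norm at time $0$ is at most $\beta$. Lemma~\ref{l:quotient} with $n=1$ therefore gives
\[
\ln\beta\ge(1+|m_*|)\,t-\int_0^te^{C(W(t)-W(s))}\,ds\,.
\]
Put $\Phi(t)=\int_0^te^{-CW(s)}\,ds$ and $a=1+|m_*|/2$. For large $t$ the last inequality implies $\Phi\ge at\,\Phi'$. Hence $\Phi(t)=O(t^{1/a})$, and
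\[
e^{-CW(t)}=\Phi'(t)\le\frac{\Phi(t)}t=O(t^{1/a-1})\,.
\]
Since $a>1$, this is the second bound in \eqref{e:lower}.

\emph{The speed.} Suppose that $\norm{u(t)}_{L^\infty}\le\sqrt{\sigma\gamma}/12$ for $t\ge t_0$. The interval $(R/2,R/2+1)$ contains at most two numbers of the form $|j-R|$ with $j\in\Z$. So it has a subinterval $(\ell_-,\ell_+)$ of length at least $1/3$ that contains none. Let $\Pi$ be the projection onto the modes with $\bigl||\xi|^2-R\bigr|\le\ell_-$, and put $m_\pm=\gamma\ell_\pm^2-\lambda$. Then $L\le m_-$ on the range of $\Pi$, and $L\ge m_+$ on its kernel. For small $\gamma$ we have $\Pi\ne0$ and
\[
m_+-m_-\ge\frac{\gamma R}3=\frac\sigma6\,,\qquad m_-+\frac\sigma{12}<0\,.
\]
For $t\ge t_0$ we also have $\norm{u\cdot\nabla\Pi f}\le\sqrt{2R}\,\norm u_{L^\infty}\norm{\Pi f}\le\frac\sigma{12}\norm{\Pi f}$.

For a solution of \eqref{e:lin}, write $y_-=\norm{\Pi\theta}$ and $y_+=\norm{(1-\Pi)\theta}$. Since $u\cdot\nabla$ is skew-symmetric,
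\[
\tfrac12\partial_t(y_-^2-y_+^2)\ge-m_-y_-^2+m_+y_+^2-\frac\sigma6\,y_-y_+\ge-\Bigl(m_-+\frac\sigma{12}\Bigr)(y_-^2-y_+^2)\,.
\]
So any solution with $y_->y_+$ at time $t_0$ grows exponentially. By Lemma~\ref{l:quotient}, $U(t_0)^*$ is injective. Hence $U(t_0)$ has dense range, and such a solution exists. This contradicts $\norm{U(t)}\le\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:quotient}]
Let $\mathcal B_v$ be the sum of $v\cdot\nabla$ acting on each factor. Then $\partial_t\Theta=-(\cL-1+nm_*)\Theta-\mathcal B_u\Theta$, and $\mathcal B_u$ is skew-symmetric. This gives the first identity on the interval where $\Theta\ne0$. On the same interval,
\[
\norm\Theta^2\,\partial_tq=-2\norm{(\cL-q)\Theta}^2-2\ip{(\cL-q)\Theta,\mathcal B_u\Theta}\,.
\]
Transport by a constant vector commutes with $\cL$, so in the last term we may replace $u$ by its mean-zero part $u'$. The Sobolev inequality gives
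\[
\norm{u'\cdot\nabla f}^2\le\norm{u'}_{L^4}^2\norm{\nabla f}_{L^4}^2\le C\norm{\nabla u}^2\ip{(L-m_*+1)f,f}\,.
\]
Applying this in each factor, we obtain
\[
\partial_tq\le\frac{\norm{\mathcal B_{u'}\Theta}^2}{2\norm\Theta^2}\le C\norm{\nabla u}^2q\,.
\]
By parabolic smoothing, $q$ is finite for small positive times. It therefore stays locally bounded, and by the first identity $\Theta$ cannot reach zero.
\end{proof}

\section{Stabilization of the linearized equation}\label{s:linear}

Throughout this section $\gamma$ is small, so that $R$ is large. A \emph{blade} is a nonzero element $f_1\wedge\dots\wedge f_n$ of $\Lambda^nH$, and its \emph{plane} is the span of the $f_i$. Nonzero limits of blades are blades. A propagator $U$ is compact and injective, and it maps blades to blades through $\Lambda^nU$. We write $UX$ for $(\Lambda^nU)X$. If $s_1\ge s_2\ge\cdots$ are the singular values of $U$, then $\norm{\Lambda^nU}=s_1\cdots s_n$.

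Let $N$ be the number of $\xi\in\Z^d\setminus\{0\}$ with $|\xi|^2\le4R$. By \eqref{e:m}, these are the modes carrying the $N$ smallest eigenvalues of $L$. The key fact is that a pulse can make any plane of smaller dimension degenerate relative to any other.

\begin{proposition}\label{p:sign}
Let $1\le n<N$, and let $X,Y\in\Lambda^nH$ be blades. There are two pulses whose propagators $U^+$ and $U^-$ satisfy
\[
\ip{Y,U^+X}>0>\ip{Y,U^-X}\,.
\]
\end{proposition}

Before proving this, we show how it yields the linear theorem.

\begin{proof}[Proof of Theorem~\ref{t:linear}]
Call a sequence $\rho=(\rho_0,\dots,\rho_N)$ with $\rho_0=0$ \emph{attainable} if there are a finite set $\cF$ of pulses and a constant $B\ge1$ with the following property. For every $T>0$ some $\cF$-schedule with at most $B$ pulses, and with duration in $[T,T+B]$, satisfies
\[
\norm{\Lambda^jU}\le Be^{-\rho_jT}\qquad\text{for }0\le j\le N\,.
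\]
The sequence whose $j$th term is the sum of the $j$ smallest eigenvalues of $L$ is attained by resting. We claim that, for $1\le n<N$, attainability is preserved when $\rho_n$ is replaced by $(\rho_{n-1}+\rho_{n+1})/2$.

Given $T$, let $U$ be the propagator of the schedule for $T/2$. Its singular value decomposition provides unit blades $X,Y$ such that
\[
\Lambda^nU=\alpha_1\ip{Y,\,\cdot\,}X+D\,,\qquad \alpha_1=s_1\cdots s_n\,,\qquad\norm D=\alpha_2=s_1\cdots s_{n-1}s_{n+1}\,,
\]
and $UY=\alpha_1X$. We first check that $X$ and $Y$ lie in a compact set of blades that does not depend on $T$. The work of the schedule is bounded independently of $T$. By Lemma~\ref{l:quotient}, the solution starting from a fixed smooth unit blade has $q\le C$ at all times. The solution starting from $Y$ has at least as large a final norm, so the time average of its quotient is at most $C$. Its quotient is then at most $C$ at some time, and hence at most $C'$ at the final time. This says that $\ip{\cL X,X}\le C'$. The same argument for $U^*$ gives $\ip{\cL Y,Y}\le C'$, and $\cL$ has compact resolvent.

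The inequalities in Proposition~\ref{p:sign} are strict. So finitely many pairs of pulses $u^\pm$ serve for all $X,Y$ in this compact set, and we add them to $\cF$. Now deform $u^+$ into $u^-$ as follows: scale $u^+$ down to zero, change the duration of the resulting rest, and scale up $u^-$. The propagator varies continuously. We thus find a schedule with at most one pulse, and with duration at most a constant $B'$, whose propagator $V$ satisfies
\[
\ip{Y,VX}=0\,.
\]
Since $L\ge-\lambda$, we have $\norm V\le e^{\lambda B'}$.

Consider the schedule with propagator $UVU$. It has at most $2B+1$ pulses, and its duration lies in $[T,T+2B+B']$. For every $j$ we have $\norm{\Lambda^j(UVU)}\le Ce^{-\rho_jT}$. For $j=n$ the term containing $\alpha_1^2$ vanishes, and so
\[
\norm{\Lambda^n(UVU)}\le C\alpha_1\alpha_2=C\norm{\Lambda^{n-1}U}\,\norm{\Lambda^{n+1}U}\le Ce^{-(\rho_{n-1}+\rho_{n+1})T/2}\,.
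\]
This proves the claim.

Start from the sums of eigenvalues, and apply the claim cyclically for $n=1,\dots,N-1$. The initial sequence is convex. Each step keeps it convex, fixes $\rho_0$ and $\rho_N$, and decreases no term. The sequences therefore converge to one that is fixed by every step, namely $\rho_j=j\rho_N/N$. Comparing the sum with an integral,
\[
\frac{\rho_N}N=\frac1N\sum_{0<|\xi|^2\le4R}m(\xi)=\Bigl(\frac{16d}{d+4}-\frac{8d}{d+2}+o(1)\Bigr)\lambda\qquad\text{as }\gamma\to0\,.
\]
The constant is $4/3$ for $d=2$ and $72/35$ for $d=3$. After finitely many steps we therefore have $\rho_1\ge\lambda$.
\end{proof}

\subsection{Changing sign (Proposition~\ref{p:sign})}

Fix $p_*\in\R^d$ with rationally independent coordinates. List the pairs $\pm\xi$ of nonzero lattice points as $\pm\xi_1,\pm\xi_2,\dots$, in increasing order of $m(\xi)$, with ties broken in increasing order of $|p_*\cdot\xi|$. Let $F_a\subset H$ be spanned by $\cos(\xi_a\cdot x)$ and $\sin(\xi_a\cdot x)$. For even $n$, let $\Omega_n$ be a unit blade with plane $F_1\oplus\dots\oplus F_{n/2}$, and set $\Omega_0=1$.

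Let $\cS$ be the set of propagators of flows that are piecewise constant in time and take values in $\cA$. It is closed under products and adjoints. For a blade $X$, define
\[
\cO(X)=\overline{\{sUX: s>0,\ U\in\cS\}}\subset\Lambda^nH\,.
\]
If a blade $Z$ lies in $\cO(X)$, then $\cO(Z)\subset\cO(X)$.

The next lemma says that arbitrarily weak flows carry any plane down to the lowest modes, and that a plane which misses those modes can arrive with either orientation. The lemma after it makes a plane miss them. It is the only place where the size of $\cA$ matters.

\begin{lemma}\label{l:descent}
Let $X\in\Lambda^nH$ be a blade. If $n$ is even, then $\cO(X)$ contains $\Omega_n$ or $-\Omega_n$, and it contains both when $\ip{\Omega_n,X}=0$. If $n$ is odd, then $\cO(X)$ contains $\Omega_{n-1}\wedge f$ for every $f\in F_{(n+1)/2}$.
\end{lemma}

\begin{lemma}\label{l:exchange}
Suppose $C_0$ is large and $\gamma$ is small, depending only on $\bar c$. Then for every even $n$ with $2\le n<N$ there is $U\in\cS$ such that $\ip{\Omega_n,U\Omega_n}=0$.
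\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:sign}]
Let $n$ be even. By Lemma~\ref{l:descent}, $\cO(X)$ contains $\Omega_n$ or $-\Omega_n$. By Lemma~\ref{l:exchange} it then contains a blade orthogonal to $\Omega_n$, and by Lemma~\ref{l:descent} again it contains both $\pm\Omega_n$. Also $\cO(Y)$ contains one of $\pm\Omega_n$. If $n$ is odd, then $\cO(X)$ and $\cO(Y)$ both contain $\pm\Omega_{n-1}\wedge f$. In either case $\ip{U_2Y,U_1X}=\ip{Y,U_2^*U_1X}$ takes both signs as $U_1,U_2$ range over $\cS$.

It remains to smooth the flows in time. The energy estimate shows that the propagators of two flows $u,u'$ on the same interval differ in norm by at most $C\norm{u-u'}_{L^2_tL^\infty_x}$. Since $\cA$ is convex and contains $0$, a piecewise constant flow with values in $\cA$ is a limit of pulses in this norm.
\end{proof}

\subsection{Descent to the lowest modes (Lemma~\ref{l:descent})}

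The eigenvalues of $L$ have high multiplicity, and transport does not couple parallel modes. A weak shear removes both difficulties. The following lemma is proved in Appendix~\ref{s:shear}.

\begin{lemma}\label{l:shear}
Suppose that $m(\xi_J)<m(\xi_{J+1})$. There is $w\in\frac12\cA$ such that $P=L+w\cdot\nabla$ has an invariant splitting $H=V_1\oplus\dots\oplus V_J\oplus V_\infty$, with projections $\pi_a$ onto $V_a$, having the following properties.
\begin{enumerate}
\item There are real numbers $\nu_1<\dots<\nu_J<\nu_\infty$ such that $P=\nu_a$ on $V_a$ for $a\le J$, and $\norm{e^{-tP}\pi_\infty}\le Ce^{-\nu_\infty t}$.
\item For $a\le J$, the projection $\pi_a$ maps $F_a$ isomorphically onto $V_a$ and vanishes on $F_b$ for all other $b\le J$. The orthogonal projection onto $F_1\oplus\dots\oplus F_J$ maps $V_a$ isomorphically onto $F_a$.
\item For distinct $a,b\le J$, every linear map $V_b\to V_a$ has the form $f\mapsto\pi_a(v\cdot\nabla f)$, for some smooth divergence-free field $v$.
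\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:descent}]
\emph{Step 1: rest.} Expand $X$ in the eigenspaces of $\cL$, and let $X_1$ be the lowest nonzero component. It is the limit of positive multiples of $e^{-tL}X$ as $t\to\infty$, so it is a blade in $\cO(X)$. Its plane lies in $F_1\oplus\dots\oplus F_J$ for some $J$. Enlarge $J$ so that $2J>n$ and $m(\xi_J)<m(\xi_{J+1})$, and let $P$ be as in Lemma~\ref{l:shear}. For even $n$, the blade $\Omega_n$ is an eigenvector of $\cL$. So $\ip{\Omega_n,X}=0$ implies $\ip{\Omega_n,X_1}=0$.

\emph{Step 2: the weak shear.} Call a blade \emph{graded} if it is a product of vectors each lying in one of $V_1,\dots,V_J$. By row reduction we can write $X_1=f_1\wedge\dots\wedge f_n$, where $f_i\in F_{a_i}\oplus\dots\oplus F_J$ and the components $f_i'\in F_{a_i}$ of the $f_i$ are linearly independent. By (1) and (2), $e^{\nu_{a_i}t}e^{-tP}f_i\to\pi_{a_i}f_i'$. Hence $\cO(X)$ contains the graded blade
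\[
X_2=\pi_{a_1}f_1'\wedge\dots\wedge\pi_{a_n}f_n'\,.
\]
If $n$ is even and the plane of $X_2$ is $V_1\oplus\dots\oplus V_{n/2}$, then the $f_i'$ span $F_1\oplus\dots\oplus F_{n/2}$. In that case $\ip{\Omega_n,X_1}\ne0$, this being the determinant of a block triangular matrix with invertible diagonal blocks.

\emph{Step 3: moving one vector down.} Let $Z=z_1\wedge\dots\wedge z_n\in\cO(X)$ be graded, with plane $E$. Let $b$ be the largest index with $E\cap V_b\ne0$, and let $a$ be the smallest index with $V_a\not\subset E$. Suppose $a<b$, and say $z_n\in V_b$. For each $j\le J$ choose a complement $E_j'$ of $E\cap V_j$ in $V_j$, and put $E'=E_a'\oplus\dots\oplus E_J'\oplus V_\infty$. Then $H=E\oplus E'$, and $e^{-tP}$ preserves both summands. Take a nonzero $f\in E'_a$. By (3), there is $v$ such that $\pi_a(v\cdot\nabla z_n)=f$, and $\pi_a(v\cdot\nabla z_i)=0$ for any other $z_i\in V_b$.

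For small $\delta$, of either sign, the operator
\[
U_\delta=e^{-(P+\delta v\cdot\nabla)}=e^{-P}-\delta\int_0^1e^{-(1-s)P}(v\cdot\nabla)e^{-sP}\,ds+O(\delta^2)
\]
belongs to $\cS$. The plane $U_\delta E$ is the graph of a linear map $G_\delta=\delta G+O(\delta^2)$ from $E$ to $E'$. The block $G_{ab}$ of $G$ from $E\cap V_b$ to $E_a'$ sends $z_n$ to a nonzero multiple of $f$, and kills any other $z_i\in V_b$.

Applying $e^{-tP}$ turns this plane into the graph of $e^{-tP}G_\delta\, e^{tP}|_E$. The block from $E\cap V_j$ to $E_k'$ is multiplied by $e^{(\nu_j-\nu_k)t}$, and the part with values in $V_\infty$ decays. Only $j\le b$ and $k\ge a$ occur, so the exponent is largest exactly when $(j,k)=(b,a)$. Fix $s\in\R$, set $\delta=se^{-(\nu_b-\nu_a)t}$, and let $t\to\infty$. The graph maps converge to $sG_{ab}$. Throughout, the blade $e^{-tP}U_\delta Z$ is a positive multiple of the product of the lifts of $z_1,\dots,z_n$ to the graph. It follows that
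\[
z_1\wedge\dots\wedge z_{n-1}\wedge(z_n+sf)\in\cO(X)\qquad\text{for every }s\in\R\,.
\]
Dividing by $|s|$ and letting $s\to\pm\infty$, we find that $\cO(X)$ contains both of the graded blades $\pm z_1\wedge\dots\wedge z_{n-1}\wedge f$.

\emph{Step 4: conclusion.} Starting from $X_2$, repeat Step 3. The sum of the indices of the factors drops each time, so we eventually reach $a\ge b$. The plane is then $V_1\oplus\dots\oplus V_{b-1}\oplus(E\cap V_b)$, and both orientations are obtained if Step 3 was used at least once. By Steps 1 and 2, this is the case when $n$ is even and $\ip{\Omega_n,X}=0$.

Now rest again. By (2), and because $m(\xi_J)<m(\xi_{J+1})$, the maps $e^{m(\xi_j)t}e^{-tL}$ converge on $V_j$ to an isomorphism onto $F_j$. This proves the lemma for even $n$. For odd $n$ it shows that $\Omega_{n-1}\wedge f\in\cO(X)$ for some nonzero $f\in F_{(n+1)/2}$. A small constant velocity parallel to $\xi_{(n+1)/2}$ preserves $\Omega_{n-1}$ up to a positive factor, and rotates $f$ through any desired angle.
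\end{proof}

\subsection{Crossing a spectral gap (Lemma~\ref{l:exchange})}

In this subsection the constants $c$ and $C$ depend only on $\bar c$.

\begin{proof}[Proof of Lemma~\ref{l:exchange}]
Let $S=\{\pm\xi_a:a\le n/2\}$ and $r=\max_{\xi\in S}|\xi|^2$, so that $r\le4R$. We will choose $\xi\in S$ and $\xi'\in\Z^d$ with $|\xi'|^2>r$. Write
\[
\eta=\xi'-\xi\,,\qquad g=|\xi'|^2-|\xi|^2\,,\qquad\omega=m(\xi')-m(\xi)=\gamma g\,(|\xi|^2+|\xi'|^2-2R)\,,
\]
and let $h$ be the distance from the origin to the line through $\xi$ and $\xi'$. Since $\xi\in S$ and $\xi'\notin S$, we have $\omega\ge0$. We claim that the choice can be made so that
\begin{equation}\label{e:pair}
h\ge cR^{1/2}\,,\qquad|\eta|^2\ge cR^{1/4}g\,,\qquad\omega\le CR^{(3-d)/4}\,,\qquad\omega|\eta|\le CR^{1/2}\,.
\end{equation}

Suppose first that $d=3$, or that $d=2$ and $r\le R+10R^{1/4}$. Take $\xi\in S$ with $|\xi|^2=r$, and take $\xi'$ on the next sphere that contains lattice points. If $d=3$, then $g\le4$, because every positive integer congruent to $1$ modulo $4$ is a sum of three squares. If $d=2$, then $g\le CR^{1/4}$, as one sees from the points with first coordinate $\lfloor\sqrt r\rfloor$. In both cases $\omega\le C$, and $\omega\ge0$ forces $r\ge R-g/2$. The average of $(\xi\cdot\xi')^2$ over all signed permutations of the coordinates of $\xi'$ is $|\xi|^2|\xi'|^2/d$. So we may assume that the angle between $\xi$ and $\xi'$ lies in $[\pi/4,3\pi/4]$. Then $h$ and $|\eta|$ are comparable to $R^{1/2}$, and \eqref{e:pair} holds.

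Suppose instead that $d=2$ and $r>R+10R^{1/4}$. Let $k$ be the largest integer with $k^2\le r-R^{1/2}$, and let $j$ be the largest integer with $k^2+j^2<r$. Then $R^{1/2}\le r-k^2\le6R^{1/2}$, and hence $R^{1/4}-1\le j\le\sqrt6\,R^{1/4}$. Take
\[
\xi=(k,-j)\,,\qquad\xi'=(k,j+2)\,.
\]
We have $R<r-2j-1\le|\xi|^2<r<|\xi'|^2$. As $m$ is strictly increasing in $|\xi|^2$ beyond $R$, it follows that $\xi\in S$. Here $h=k$, $|\eta|=2j+2$, $g=2|\eta|$ and $\omega\le Cg$, so \eqref{e:pair} holds again.

Now consider the chain $\xi+\Z\eta$. For $l\ne0,1$ and small $\gamma$,
\[
|\xi+l\eta|^2=|\xi|^2+lg+l(l-1)|\eta|^2\ge|\xi|^2+|\eta|^2>|\xi'|^2\,.
\]
So $\xi$ is the only point of $S$ in the chain. Put $\omega_l=m(\xi+l\eta)-m(\xi)$ and $\Gamma=\min_{l\ne0,1}\omega_l$. Since $m$ is a strictly convex function of $|\xi|^2$, we have $\Gamma>\omega|\eta|^2/g$. Let $\alpha=\omega$ if $\omega>0$, and otherwise let $\alpha$ be a sufficiently small positive number. Then $\omega\le\alpha\le CR^{-1/4}\Gamma$. Let $p$ be the unit vector orthogonal to $\eta$ with $p\cdot\xi=h$, and set
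\[
v=\frac{2\alpha}h\,p\,\sin(\eta\cdot x)\,.
\]
By \eqref{e:pair}, $\norm v_{L^\infty}\le CR^{(1-d)/4}$ and $\norm{\nabla v}_{L^\infty}\le C$. We fix $C_0$ so that $v\in\cA$.

The solution of \eqref{e:lin} with $u=v$ and initial data $e_\xi$ is $e^{-m(\xi)t}\sum_lz_l(t)e_{\xi+l\eta}$, where the $z_l$ are real and
\[
\dot z_l=-\omega_lz_l+\alpha(z_{l+1}-z_{l-1})\,.
\]
All $\omega_l$ are nonnegative, so $\sum z_l^2\le1$. The tail $y=(\sum_{l\ne0,1}z_l^2)^{1/2}$ satisfies $\dot y\le-\Gamma y+\alpha$ and $y(0)=0$, so $y\le\alpha/\Gamma$. Consequently $(z_0,z_1)$ solves the contractive system
\[
\dot z_0=\alpha z_1\,,\qquad\dot z_1=-\omega z_1-\alpha z_0\,,
\]
up to a forcing of size at most $\alpha^2/\Gamma$. Let $t_*=\pi(\alpha^2-\omega^2/4)^{-1/2}\le4/\alpha$. The unforced solution starting from $(1,0)$ has $z_0(t_*)=-e^{-\omega t_*/2}\le-e^{-2}$. Hence the true solution has
\[
z_0(t_*)\le-e^{-2}+\frac{4\alpha}\Gamma<0
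\]
for small $\gamma$. So $z_0(T)=0$ for some $T>0$. Let $U$ be the propagator of $v$ on $[0,T]$. The number $\ip{\Omega_n,U\Omega_n}$ is the determinant of the matrix of $U$ compressed to the modes in $S$. The column indexed by $\xi$ vanishes, and the lemma follows.
\end{proof}

\appendix
\section{The spectrum of a weak shear}\label{s:shear}

\begin{proof}[Proof of Lemma~\ref{l:shear}]
Let $\Xi=\{\pm\xi_a:a\le J\}$. Choose $p\in\Z^d$ with direction so close to that of $p_*$ that the numbers $|p\cdot\xi_a|$, $a\le J$, are nonzero, distinct, and in the same order as the $|p_*\cdot\xi_a|$. Take a large $\eta\in\Z^d$ orthogonal to $p$, and then a small $\eps>0$, and put $w=\eps p\sin(\eta\cdot x)$. We have
\[
w\cdot\nabla e_\xi=\tfrac12\eps\,(p\cdot\xi)(e_{\xi+\eta}-e_{\xi-\eta})\,.
\]
So $P$ preserves the span of the modes in each chain $\xi+\Z\eta$, and acts on it by a real matrix. The function $p\cdot\xi$ is constant on chains and injective on $\Xi$, so no chain contains two points of $\Xi$. Therefore, for $\xi\in\Xi$, the number $m(\xi)$ is a simple eigenvalue of $L$ on its chain, and
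\[
D_\xi^\pm:=m(\xi\pm\eta)-m(\xi)>0\,.
\]

Since $w\cdot\nabla$ has lower order than $L$, analytic perturbation theory applies \cite[Chapters~VII and~IX]{Kat76}. The eigenvalue $m(\xi)$ continues to a simple, hence real, eigenvalue
\[
\nu_\xi=m(\xi)+\frac{\eps^2(p\cdot\xi)^2}4\Bigl(\frac1{D_\xi^+}+\frac1{D_\xi^-}\Bigr)+O(\eps^3)
\]
of $P$ on the chain. Its eigenfunction is $\psi_\xi=e_\xi\,\phi_\xi(\eta\cdot x)$, where
\[
\phi_\xi=1+\eps\chi_\xi+O(\eps^2)\ \text{ in }C^1\,,\qquad\chi_\xi(y)=-\frac{p\cdot\xi}2\Bigl(\frac{e^{iy}}{D_\xi^+}-\frac{e^{-iy}}{D_\xi^-}\Bigr)\,.
\]
We have $\nu_{-\xi}=\nu_\xi$, and may take $\psi_{-\xi}=\overline{\psi_\xi}$. The eigenfunctions $\psi_\xi^*=e_\xi\,\phi^*_\xi(\eta\cdot x)$ of $P^*$ are obtained by changing the sign of $\eps$. Let $V_a$ be the real part of the span of $\psi_{\pm\xi_a}$, let $\nu_a=\nu_{\xi_a}$, and let $V_\infty$ be the complementary spectral subspace.

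As $|\eta|\to\infty$ we have $D^\pm_\xi/m(\eta)\to1$. So for large $\eta$ and small $\eps$, ties in $m$ are broken in the order of $|p\cdot\xi|$, and $\nu_1<\dots<\nu_J$. The operator $e^{-P}$ is compact and depends continuously on $\eps$ in norm. Since $m(\xi_J)<m(\xi_{J+1})$, its spectral radius on $V_\infty$ is smaller than $e^{-\nu_J}$ for small $\eps$. This proves (1). Property (2) holds because $\psi_\xi$ and $\psi^*_\xi$ are supported on the chain of $\xi$, and are close to $e_\xi$.

Suppose (3) fails. Then some nontrivial combination of the four fields $\psi_\zeta^*\nabla\psi_\xi$, with $\xi=\pm\xi_b$ and $\zeta=\pm\xi_a$, is orthogonal to all divergence-free fields. It is therefore a gradient, and the same combination of the two-forms $d\psi_\xi\wedge d\psi^*_\zeta$ vanishes. These forms have Fourier support in the chains $\xi+\zeta+\Z\eta$, which are disjoint because the four numbers $p\cdot(\xi+\zeta)$ are distinct. So one of the forms must vanish. However,
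\[
d\psi_\xi\wedge d\psi_\zeta^*=e_{\xi+\zeta}\Bigl(-\phi_\xi\phi_\zeta^*\;\xi\wedge\zeta+i\phi_\xi(\phi_\zeta^*)'\;\xi\wedge\eta+i\phi_\xi'\phi_\zeta^*\;\eta\wedge\zeta\Bigr)\,.
\]
If $\xi\wedge\zeta\ne0$, this is nonzero for small $\eps$. If $\zeta=s\xi$, it equals
\[
-i\eps\,e_{\xi+\zeta}\bigl(\chi_\zeta'+s\chi_\xi'+O(\eps)\bigr)\,\xi\wedge\eta\,.
\]
Here $\xi\wedge\eta\ne0$, since $p\cdot\xi\ne0=p\cdot\eta$. The coefficient of $e^{iy}$ in $\chi_\zeta+s\chi_\xi$ is
\[
-\frac{s\,(p\cdot\xi)}2\Bigl(\frac1{D_\zeta^+}+\frac1{D_\xi^+}\Bigr)\ne0\,.
\]
So the form is nonzero for small $\eps$ in this case too. This contradiction proves (3).
\end{proof}

\end{document}
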